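\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathbf T}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\mathrm{Frob}}

\title{Classical forms of low weight in ordinary families on the complex ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

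\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of the Ghate--Vatsal theorem for unitary groups of signature $(n-1,1)$, for every $n$. It concerns holomorphic cusp forms of the non-cohomological weight $n-1$ whose component at a split prime of degree one is induced from a Steinberg representation of $\GL_{n-1}$ and an arbitrarily ramified character. In fixed tame level, all but finitely many of these forms, up to twist, have reducible or induced Galois representation. The proof starts from Stubley's method of bounded Hecke fields. That method ends with a finiteness assertion for Weil numbers which is false as stated, and we replace this step.
\end{abstract}

\section{Introduction}

Ghate and Vatsal \cite{GV} showed that a Hida family with infinitely many classical specializations of weight one has complex multiplication. Their proof, like its extension to parallel weight one Hilbert modular forms \cite{BGV}, uses the finiteness of the image of Galois. Stubley \cite{St} proposed an argument through Hecke fields, meant for low weight forms whose Galois representations have infinite image. In this article we prove a theorem of that kind for groups of arbitrary rank.

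Fix an odd prime $p$, a totally real field $F$, and a prime $\fp$ of $F$ with $F_\fp=\Q_p$. Let $E=FE_0$, where $E_0$ is an imaginary quadratic field in which $p$ splits. Let $V$ be a Hermitian space over $E$ of dimension $n\ge2$, of signature $(n-1,1)$ at one real place $\tau_0$ and positive definite at the others. Put $G=U(V)$, so that $G(F_\fp)\cong\GL_n(\Q_p)$. We write $S_k$ for the space of holomorphic cusp forms of scalar weight $k$ at $\tau_0$ and of a fixed weight $W$ at the other real places.

The weights $k\ge n$ are cohomological, while weight $n-1$ belongs to a limit of discrete series. For $n=2$ this is weight one if $F=\Q$, and partial weight one otherwise. For $n=3$ and $F=\Q$ it gives the Picard modular forms of weight two, which are expected to account for the Jacobians of Picard curves.

Say that an irreducible representation $\pi\subset S_k$ of $G(\A_f)$ has \emph{Steinberg type} if
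\[
\pi_\fp\cong\operatorname{Ind}\big((\St_{n-1}\otimes\psi_1\circ\det)\boxtimes\psi_2\big)
\]
with $\psi_1$ unramified. The induction is normalized, and the conductor of $\psi_2$ is arbitrary. The condition on $\psi_1$ only normalizes the twist of $\pi$. For $n=2$ the definition describes all principal series, up to twist.

Two Galois representations are \emph{potentially isomorphic} if they become isomorphic on an open subgroup. Write $r_\pi$ for the semisimple $n$-dimensional $p$-adic representation of $G_E$ attached to $\pi$.

\begin{theorem}\label{main}
Fix a compact open subgroup $K^\fp\subset G(\A_f^\fp)$. Let $\Pi$ be the set of isomorphism classes of $\pi\subset S_{n-1}$ of Steinberg type with $\pi^{K^\fp}\ne0$.
\begin{enumerate}
\item Every $\pi\in\Pi$ is ordinary at $\fp$. Its unramified Hecke eigenvalues $T_w$ generate an extension of $\Q(\mu_{p^\infty})$ of degree bounded independently of $\pi$.
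\item The $r_\pi$, for $\pi\in\Pi$, fall into finitely many potential isomorphism classes.
\item For all but finitely many $\pi\in\Pi$, the representation $r_\pi$ is reducible or is induced from a proper open subgroup.
\end{enumerate}
\end{theorem}

Forms with complex multiplication show, already for $n=2$, that the exceptions in (3) are needed. In terms of the ordinary $\Lambda$-adic Hecke algebra $\T$ of Section \ref{families}, we obtain the following.

\begin{corollary}\label{family}
If an irreducible component of $\T$ specializes to infinitely many members of $\Pi$, then its Galois representation is reducible, over an algebraic closure, on an open subgroup of index at most $n$.
\end{corollary}

For Picard modular forms the local hypothesis is particularly simple.

\begin{corollary}\label{picard}
Let $n=3$ and fix $K^\fp$. Up to twist, only finitely many $\pi\subset S_2$ with $\pi^{K^\fp}\neq0$ have both nonzero monodromy in the Langlands parameter of $\pi_\fp$ and an irreducible, non-induced Galois representation.
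\end{corollary}

We know of no earlier finiteness theorem of this kind for $n\ge3$. Galois representations for holomorphic limits of discrete series were constructed in \cite{Go,GK}. A related question about local decomposability in Siegel Hida families is studied in \cite{DP}.

\subsection{Overview of the strategy}\label{strategy}

The first half of the proof follows the plan of \cite{St}. We show that forms of Steinberg type and weight $n-1$ are automatically ordinary. Their Galois conjugates are then ordinary too, which bounds their Hecke fields. We add up the families through a full set of conjugates. The Frobenius traces of the sum are finite sums $\sum_e c_et^e$, with $e\in\Z_p$, in the weight variable $t$. Specializing in cohomological weight shows that the numbers $(1+p)^e$ are algebraic.

At this point \cite{St} invokes Hida's characterization of CM families \cite{H11,H14}. The proof sketched there rests on the assertion, quoted from \cite[Corollary 2.2]{H14}, that $\ell$-Weil numbers of given weight and bounded degree over $\Q(\mu_{p^\infty})$ are finite in number up to roots of unity. In this form the assertion is false. For $\zeta\in\mu_{p^\infty}$, a root $\alpha_\zeta$ of
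\[
X^2-(\zeta+\zeta^{-1})X+\ell
\]
is an $\ell$-Weil number of weight one, and all its conjugates have real part at most $1$. But for a fixed Weil number $\alpha$ of weight one and a root of unity $\xi$ of large order, some conjugate of $\xi\alpha$ is close to $\sqrt\ell>1$. So each class contains only finitely many $\alpha_\zeta$.

We therefore argue differently. We show that a fixed power of every $(1+p)^e$ lies in one number field, independent of the Frobenius element. Kronecker's theorem then bounds the \emph{number of terms} in a Frobenius trace uniformly. This bound passes to the whole Galois group, and it forces all finite order specializations to be potentially isomorphic. The Ramanujan conjecture is not used in any weight.

\subsection{Outline}

Section \ref{forms} proves bounds on Hecke eigenvalues, including automatic ordinarity. Section \ref{families} places the forms in ordinary families. Section \ref{rigidity} contains two rigidity principles, and Section \ref{large} verifies their hypotheses. Section \ref{end} proves the main theorem and states its limits.

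\subsection{Notation}

Fix $E_0\subset\C$. Each real place $\tau$ of $F$ then extends to $\sigma_\tau:E\to\C$, and we put $V_\tau=V\otimes_{E,\sigma_\tau}\C$. Choose $\fP\mid\fp$ in $E$. Identify $\C$ with $\C_p$ so that $\sigma_{\tau_0}$ induces $\fP$. No other embedding of $E$ induces $\fP$. We normalize $\ord_p(p)=1$. The ring $\A_f$ is the ring of finite ad\`eles of $F$, and $E^1$ is the norm one torus of $E/F$. The \emph{house} of an algebraic number is the largest absolute value of its complex conjugates.

\section{Modular forms on the ball}\label{forms}

\subsection{Forms and abelian varieties}

Let $D$ be the ball of negative lines in $V_{\tau_0}$, with tautological line bundle $\cL$. Put $X=G(F)\backslash(D\times G(\A_f))$ and $X_K=X/K$. Fix an irreducible algebraic representation $W$ of $\prod_{\tau\ne\tau_0}\GL(V_\tau)$. Then $S_k$ is the union over $K$ of the spaces of cuspidal holomorphic sections of $\cL^k\otimes W$ on $X_K$. The group $G(\A_f)$ acts by $(gf)(x)=f(xg)$, and this action is unitary.

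A suitable imaginary $\delta_0\in E_0$ gives an alternating form $\operatorname{Tr}_{E/\Q}(\delta_0\langle\ ,\ \rangle)$ polarizing, for each $z\in D$, the complex structure on $V\otimes\mathbf R$ which is $-i$ on $z$ and $i$ on $z^\perp$ and on the other $V_\tau$. Choose a self-dual lattice $V_\Z$ which is $\cO_E$-stable at $p$. This is possible because $p$ splits in $E_0$. Identify its $\fP$-part with $\Z_p^n$.

A point $x=[z,g]$ of $X$ defines a principally polarized abelian variety $A_x$ with lattice $V\cap g\widehat V_\Z$. Its cotangent space $\omega$ decomposes under $E$ as
\begin{equation}\label{omega}
\omega=\cL\oplus(V_{\tau_0}/\cL)^\vee\oplus\bigoplus_{\tau\ne\tau_0}V_\tau^\vee ,
\end{equation}
where $E$ acts on $\cL$ through $\overline\sigma_{\tau_0}$. Hence $\cL^k\otimes W$ is a summand of a tensor product of $k+c_0$ copies of $\omega$ and $\omega^\vee$, with $c_0$ depending only on $W$. The fibres at $x$ and $xg$ are identified by the natural quasi-isogeny between $A_x$ and $A_{xg}$.

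We may shrink $K^\fp$. So assume that it is a product of local subgroups, that $K^\fp\GL_n(\Z_p)$ is neat and stabilizes $\widehat V_\Z$, and that
\begin{equation}\label{neat}
E^1(F)\cap\det\big(K^\fp\GL_n(\Z_p)\big)=1 .
\end{equation}
Let $S$ be a sufficiently large finite set of rational primes, containing $p$, outside which all the data are unramified. Put $\cG=G_{E,S}$. Let $\Sigma$ be the set of primes $w$ of $E$, not above $S$, whose norm $\ell=\ell_w$ is prime. Their Frobenius classes are dense in $\cG$.

For $w\in\Sigma$, let $T_w$ be the Hecke operator of $\operatorname{diag}(\ell,1,\dots,1)\in\GL_n(E_w)$. Its adjoint is $T_{\bar w}$, so the $T_w$ are simultaneously diagonalizable. An \emph{eigensystem of weight $k$} is a function $\theta:\Sigma\to\C$ giving their eigenvalues on a nonzero form in $S_k^{K^\fp}$. The level at $\fp$ is arbitrary.

\subsection{Galois conjugates and Galois representations}

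We use the following standard results.

\begin{itemize}
\item[(A)] There is a number field $L$ over which every $S_k$ has a $G(\A_f)$-stable model. For any $\sigma\in\operatorname{Aut}(\C)$, the $\sigma$-conjugate of $S_k$ is a space of holomorphic cusp forms on another unitary group. See \cite{Mi,BHR}. We enlarge $L$ to contain $\mu_{p(p-1)}$.

\item[(B)] Let $k\ge n$. The isomorphism $\Omega^{n-1}\cong\cL^n\otimes(\det V_{\tau_0})^{-1}$ gives a Hecke-equivariant injection \cite{Bo}
\[
S_k^K\hookrightarrow H^{n-1}\big(X_K,\ \operatorname{Sym}^{k-n}V_{\tau_0}\otimes\det V_{\tau_0}\otimes W\big).
\]

\item[(C)] An eigensystem $\theta$ of weight $k\ge n$ has a continuous semisimple representation $r_\theta:\cG\to\GL_n(\Qbar_p)$ with $\tr r_\theta(\Frob_w)=\theta(w)$. It is Hodge--Tate at $\fP$, and its extreme Hodge--Tate weights there differ by $k-1$. This follows from base change (\cite{La} and Shin's appendix to \cite{Go}) together with \cite{CH}.
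\end{itemize}

The $r_\theta$ in (C) have only finitely many semisimplified reductions as the weight and the level at $\fp$ vary. Indeed, by the d\'evissage of Ash and Stevens \cite{AS}, each reduced system of Hecke eigenvalues occurs in $H^*(X_K,\overline{\mathbf F}_p)$ for one fixed $K$ which is pro-$p$ at $p$.

\begin{lemma}\label{bounds}
Let $\theta$ be an eigensystem of weight $k\geq 0$. Then $\theta(w)$ has house at most $n\ell^{n-1}$, and $\ell^{k+c_0}\theta(w)$ is an algebraic integer.
\end{lemma}

\begin{proof}
By (A), $\theta(w)$ is algebraic, and each of its conjugates is an eigenvalue of a sum of $1+\ell+\dots+\ell^{n-1}$ unitary operators. This gives the first bound.

For the second, take any prime $q$ and any isomorphism $\C\cong\C_q$. At points $x$ where $A_x$ has good reduction, the integral differentials define a norm on $\omega_x$, and hence on $\cL^k\otimes W$. These points form a quasi-compact open subset of $X_K$. It contains the CM points, so it meets every connected component. The supremum over it is therefore a norm on cusp forms.

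If $g$ lies in the double coset of $T_w$, then the lattices of integral differentials of $A_x$ and $A_{xg}$ each contain $\ell$ times the other. So $T_w$ has operator norm at most $|\ell|_q^{-(k+c_0)}$.
\end{proof}

\subsection{Non-Archimedean bounds}

Let $P\subset\GL_n$ be the stabilizer of $Y=\Q_p^{n-1}\oplus0$. For a matrix $g$, let $d(g)$ be its lower right entry. For an ad\`elic element, $d$ refers to the component at $\fp$. Let $N_0\cong\Z_p^{n-1}$ be the group of integral points of the unipotent radical $N$ of $P$. Let $N_1$ be the group of upper unipotent matrices in $\GL_n(\Z_p)$. For $1\le j\le n-1$ put
\[
s_j=\operatorname{diag}(p\cdot1_j,\,1_{n-j}),\qquad U_j=\sum_{u\in N_1/s_jN_1s_j^{-1}}us_j .
\]
The $U_j$ act on forms fixed by $N_1$.

Suppose that $A_x$ has good reduction over $\cO_{\C_p}$. By \eqref{omega}, the $p$-divisible group $A_x[\fP^\infty]$ has height $n$ and dimension $n-1$. Its dual $A_x[\overline\fP^\infty]$ has cotangent space $\cL$. At every other prime above $p$ the group is \'etale or multiplicative.

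Let $\cX\subset X$ be the set of $x=[z,g]$ such that $A_x$ has good ordinary reduction and the multiplicative part of $A_x[\fP^\infty]$ has rational Tate module $g_\fp Y$. It is stable under $P(\Q_p)\times G(\A_f^\fp)$. With the pointwise norms used in Lemma \ref{bounds}, put $\|f\|=\sup_{x\in\cX}|f(x)|$.

\begin{proposition}\label{norm}
Let $f\in S_k$.
\begin{enumerate}
\item For $g\in P(\Q_p)\times G(\A_f^p)$ we have $\|gf\|=|d(g)|^k\|f\|$.
\item If $f\neq0$ is fixed by $N_0$, then $\|f\|\ne0$.
\item If $f$ is fixed by $N_1$, then $\|U_jf\|\le|p|^j\|f\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Cartier duality, the integral structure on $\cL_x$ is spanned by the Tate module of the \'etale quotient of $A_x[\fP^\infty]$. Passing from $x$ to $xg$ multiplies it by $d(g)$. The norm on $W$ depends only on the $p$-divisible groups at the primes not above $\fp$, and these do not change.

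For (2) and (3) we use Serre--Tate theory \cite{Ka}. Let $x\in\cX$. The deformations of the reduction of $A_x$, with its endomorphisms and polarization, are those of its $\fP$-divisible group. They form an open polydisc with multiplicative coordinates $q_1,\dots,q_{n-1}$. The \'etale and multiplicative graded pieces are constant on this polydisc. Consequently $\omega$ has a constant integral basis there, and the level structure of $x$ extends modulo $N_0$. So a form $f$ fixed by $N_0$ becomes a vector of power series in the $q_i-1$, with coefficients bounded by $\|f\|$.

For $v\in N(\Q_p)$, the quasi-isogeny from $A_x$ to $A_{xv}$ is the identity on the graded pieces. It reduces to an isomorphism and preserves the basis of $\omega$. It multiplies the Serre--Tate coordinates by the image of $v$ under an isomorphism $N(\Q_p)/N_0\cong\mu_{p^\infty}^{n-1}$.

(2) Choose an orthogonal basis of $V$, and let $z$ be the line spanned by its negative vector. Then $A_{[z,1]}$ is isogenous to a product of CM abelian varieties. Whether an embedding belongs to one of their CM types depends only on the $p$-adic place it induces, so they are ordinary. Translating by $\GL_n(\Q_p)$ gives a point of $\cX$.

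By strong approximation, $P(\Q_p)\times G(\A_f^\fp)$ is transitive on the connected components of the tower. Hence the image of $\cX$ contains an open subset of every component of $X_K$. This proves (2).

(3) Write each representative in $U_j$ as a product of an element $u'$ of the Levi subgroup of $P$ and an element of $N_0$. This gives
\[
U_jf=\sum_{u'}u's_j\sum_v vf,\qquad v\in(p^{-1}\Z_p/\Z_p)^j\times0\subset N(\Q_p)/N_0 .
\]
On each polydisc, the inner sum is a sum over translation by $\mu_p^j$. For $\phi\in\cO_{\C_p}[[q-1]]$, the series $\sum_{\eta^p=1}\phi(\eta q)$ is divisible by $p$: this is clear for polynomials in $q$, and follows in general by continuity. So the inner sum has norm at most $|p|^j\|f\|$. Now apply (1), noting that $d(u's_j)=1$.
\end{proof}

Put $U=p^{1-n}U_{n-1}$. Let $\Iw$ be the upper triangular Iwahori subgroup. Let $\chi$ be a finite order character of $\Z_p^\times$, and let $r\ge1$ be minimal with $\chi$ trivial on $1+p^r\Z_p$. Let $\Iw(r)\subset\Iw$ consist of the matrices with last row congruent to $(0,\dots,0,*)$ modulo $p^r$. Write $S_k(\chi)$ for the finite-dimensional subspace of $S_k^{K^\fp}$ on which $\Iw(r)$ acts by $\chi\circ d$.

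An eigensystem is \emph{ordinary of weight $(k,\chi)$} if it occurs on an eigenvector of $U$ in $S_k(\chi)$ with unit eigenvalue. It is \emph{totally ordinary} if all its conjugates over $L(\chi)$ are ordinary of weight $(k,\chi)$.

\begin{theorem}\label{slope}
If $\pi\subset S_k$ has Steinberg type, then
\[
0\le\ord_p\psi_1(p)-\tfrac12\le k-(n-1).
\]
The eigensystem of every $\pi\in\Pi$ is totally ordinary of weight $(n-1,\chi)$, where $\chi=\psi_2|_{\Z_p^\times}$.
\end{theorem}

\begin{proof}
Put $a=\ord_p\psi_1(p)$. The characters $(\mu_1,\dots,\mu_n)$ in the normalized Jacquet module of $\pi_\fp$ are obtained by inserting $\psi_2$ anywhere in the sequence
\[
\psi_1|\cdot|^{(n-2)/2},\ \psi_1|\cdot|^{(n-4)/2},\ \dots,\ \psi_1|\cdot|^{-(n-2)/2}.
\]
By Jacquet's lemma, $p^{j(n-j)/2}\mu_1(p)\cdots\mu_j(p)$ is an eigenvalue of $U_j$. By Proposition \ref{norm} it has valuation at least $j$. Part (1) of that proposition, applied to the scalar $p$, shows that $\mu_1(p)\cdots\mu_n(p)$ has valuation $k$.

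Insert $\psi_2$ last and take $j=1$. This gives $a+\frac12\ge1$. Insert $\psi_2$ first and take $j=n-1$. This gives $k+\frac12-a\ge n-1$. These are the two bounds.

For $\pi\in\Pi$ we get $a=\frac12$. The Steinberg representation has an Iwahori-fixed vector. So Jacquet's lemma for $P$ gives a vector in $\pi\cap S_{n-1}(\chi)$ on which $U$ acts by $(p^{-1/2}\psi_1(p))^{n-1}$, which is a unit. By (A), a conjugate of $\pi$ over $L(\chi)$ is again in $\Pi$, with the same $\chi$.
\end{proof}

\section{Families of modular forms}\label{families}

From now on fix $k_0\ge n-1$. Theorem \ref{main} is the case $k_0=n-1$.

Let $\cO$ be the ring of integers of a large finite extension of $\Q_p$ containing $L$. Put $\Gamma=1+p\Z_p$ and $\Lambda=\cO[[\Gamma]]=\cO[[t-1]]$, where $t=(1+p)^{n-k_0}[1+p]$. The weight $(k,\chi)$ will correspond to the character $\kappa(x)=x^{k-n}\chi(x)^{-1}$ of $\Gamma$, that is, to
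\begin{equation}\label{weight}
t=\zeta_\chi(1+p)^{k-k_0},\qquad\zeta_\chi=\chi(1+p)^{-1}.
\end{equation}
A \emph{point} of a finite $\Lambda$-algebra is a continuous $\cO$-algebra map to $\Qbar_p$.

\subsection{Ordinary families}

The next proposition is a form of Hida's control theorem \cite{H86}. We give the usual proof, since we impose ordinarity for only one operator.

\begin{proposition}\label{hida}
The polynomial ring $\Lambda[T_w:w\in\Sigma]$ has a quotient $\T$, finite over $\Lambda$, such that every ordinary eigensystem of weight $(k,\chi)$ with $k\ge n$ defines a point of $\T$ above \eqref{weight}.
\end{proposition}

\begin{proof}
Let $\Omega=(p\Z_p)^{n-1}\times\Z_p^\times$, viewed as a set of row vectors. The monoid generated by $\Iw$ and $s=s_{n-1}$ acts on functions on $\Omega$ by $(g\phi)(y)=\phi(yg)$. The group $\Gamma$ acts by scaling.

Choose a lattice $W_0\subset W$ stable under the level at the other primes above $p$. Let the monoid act on it by the unit part of the determinant. Write $H(C)=\bigoplus_iH^i(X_{K^\fp\Iw},C\otimes W_0)$, and let $U$ be the operator of $\Iw\,s\,\Iw$ on it.

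Let $C$ be the module of locally constant functions $\Omega\to\cO[1/p]/\cO$. It is a union of finite stable submodules. So the $U$-ordinary part of cohomology is defined for $C$ and its subquotients, and passing to it preserves exact sequences. After extending scalars to contain the values of $\chi$, we have an exact sequence
\begin{equation}\label{exact}
0\to C_\kappa\to C\xrightarrow{[1+p]-\kappa(1+p)}C\to0,
\end{equation}
because $\Gamma$ acts freely on $\Omega$.

Let $\cP_\kappa$ be the finite-dimensional space spanned by the products $\phi_1\phi_2$, where $\phi_1$ is a homogeneous polynomial of degree $k-n$ and $\phi_2$ is a function of $y\bmod p^r$ on which $\Gamma$ acts by $\chi^{-1}$. Let $\overline\cP_\kappa$ be its image in $C_\kappa$.

For $\phi\in C_\kappa$ and large $m$ we have $(s^m\phi)(y)=\phi(0,\dots,0,y_n)$, and this function lies in $\overline\cP_\kappa$. The $\Iw$-orbit of $\phi$ is finite, so $U$ is locally nilpotent on $H(C_\kappa/\overline\cP_\kappa)$. Therefore
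\[
H(C_\kappa)^{\rm ord}=H(\overline\cP_\kappa)^{\rm ord},
\]
and this module is cofinitely generated over $\cO$. Take $\kappa=1$. Then \eqref{exact} and Nakayama's lemma show that $H(C)^{\rm ord}$ is cofinitely generated over $\Lambda$. Let $\T$ be the image of $\Lambda[T_w]$ in its endomorphism ring.

By \eqref{exact}, the square of any element vanishing in $\T$ kills $H(\overline\cP_\kappa)^{\rm ord}$, and hence kills $H(\cP_\kappa)^{\rm ord}$. Finally, (B) and Shapiro's lemma embed $S_k(\chi)$ in $H(\cP_\kappa)\otimes\C_p$. The Shapiro map is evaluation at $(0,\dots,0,1)$, which is fixed by $N_0s$. We have removed the factor $\det s=p^{n-1}$ from the action. So the embedding is compatible with $U$.
\end{proof}

Let $R\geq1$ be a number of generators of $\T$ as a $\Lambda$-module. There are at most $R$ points of $\T$ above any value of $t$.

\subsection{Low weight forms in ordinary families}

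\begin{lemma}\label{hasse}
For some $h>0$ there is a holomorphic modular form $H$ with values in $\cL^h$, of level $K^\fp\GL_n(\Z_p)$ and without zeros on $\cX$, such that
\[
(gH)(x)/H(x)\in d(g)^h(1+p\cO_{\C_p})
\]
for all $x\in\cX$ and $g\in P(\Q_p)\times G(\A_f^p)$.
\end{lemma}

\begin{proof}
The bundle $\det\omega$ is ample on the minimal compactification of the Siegel moduli space \cite{FC}. So for sufficiently divisible $h'$, a power of the Hasse invariant lifts to a Siegel modular form $H'$ of weight $h'$.

For $x\in\cX$, let $e_x$ be the generator of $\det\omega_x$ given by an isomorphism of the formal group with a power of $\widehat{\mathbf G}_m$. It is well defined up to $\Z_p^\times$, and $H'(x)\in(1+p\cO_{\C_p})e_x^{h'}$. The determinant of $g$ on the multiplicative Tate module is $\det(g_\fp|Y)/d(g)$. Hence
\[
gH'/H'\in\big(d(g)^2/\det g_\fp\big)^{h'}(1+p\cO_{\C_p}).
\]

By \eqref{omega} we have $\det\omega=\cL^2\otimes(\delta\circ\det)^{-1}$, where $\delta=\prod_\tau\sigma_\tau$. By \eqref{neat}, the character $\delta$ of $E^1(F)$ extends to a character $\xi$ of $E^1(\A_f)$ trivial on the determinant of the level. The character $a\mapsto\xi(a)\delta(a_p)^{-1}$ factors through a profinite group. After enlarging $h'$, its $h'$-th power is therefore congruent to $1$ modulo $p$. Take $H=H'\cdot(\xi\circ\det)^{h'}$ and $h=2h'$.
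\end{proof}

We now adapt the congruence argument of Deligne and Serre \cite{DS}.

\begin{proposition}\label{approx}
Let $\theta$ be ordinary of weight $(k_0,\chi)$. For each integer $m\ge1$ with $\epsilon=|p^{2-n}m|<1$, there is an ordinary eigensystem $\theta_m$ of weight $(k_0+hm,\chi)$ such that
\[
\sup_w|\theta_m(w)-\theta(w)|\le\epsilon^{1/R}.
\]
\end{proposition}

\begin{proof}
Let $f$ be an eigenvector for $\theta$ with $Uf=\alpha f$ and $|\alpha|=1$. Put $f_m=fH^m\in S_{k_0+hm}(\chi)$. By Proposition \ref{norm}, $\|\cdot\|$ is a norm on this space, and $U$ and the $T_w$ have operator norm at most $1$.

Each coset representative $g$ in these operators has $d(g)=1$, so $gH^m/H^m\equiv1\bmod pm$ on $\cX$. It follows that
\[
\|T_wf_m-\theta(w)f_m\|\le\epsilon\|f_m\|,\qquad\|Uf_m-\alpha f_m\|\le\epsilon\|f_m\|.
\]

Let $\theta^{(1)},\dots,\theta^{(b)}$ be the ordinary eigensystems in this space. Proposition \ref{hida} gives $b\le R$. For any $w_1,\dots,w_b$, the operator $Q=\prod_i(T_{w_i}-\theta^{(i)}(w_i))$ kills the ordinary subspace. Hence $U^jQf_m\to0$ as $j\to\infty$. On the other hand, $U^jQf_m$ differs from
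\[
\alpha^j\prod_i\big(\theta(w_i)-\theta^{(i)}(w_i)\big)f_m
\]
by at most $\epsilon\|f_m\|$. So the product has absolute value at most $\epsilon$. In particular $b\ge1$. Since the $w_i$ are arbitrary, some $\theta^{(i)}$ satisfies the required bound.
\end{proof}

\begin{corollary}\label{low}
An ordinary eigensystem $\theta$ of weight $(k_0,\chi)$ defines a point of $\T$ above $t=\zeta_\chi$. There is a continuous semisimple $r_\theta:\cG\to\GL_n(\Qbar_p)$ with $\tr r_\theta(\Frob_w)=\theta(w)$. If $\theta$ is totally ordinary, its values generate an extension of $L(\chi)$ of degree at most $R$.
\end{corollary}

\begin{proof}
Let $m\to0$ $p$-adically in Proposition \ref{approx}. The relations defining $\T$ pass to the limit. The traces of the $r_{\theta_m}$ converge uniformly to a continuous pseudocharacter, which is the trace of a representation by \cite{Ta}. If $\theta$ is totally ordinary, its conjugates over $L(\chi)$ are distinct points of $\T$ above the same value of $t$.
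\end{proof}

\section{Rigidity principles for $p$-adic power series}\label{rigidity}

An \emph{exponential sum} is an element $\sum_ec_et^e$ of $\Lambda$ with finitely many terms, where $e\in\Z_p$. View $\Lambda$ as the ring of $\cO$-valued measures on $\Z_p$. Then $t^e$ is the Dirac mass at $e$, so the coefficients $c_e$ are unique and lie in $\cO$.

\subsection{Bounded sums of roots of unity}

We need an elementary variant of Loxton's theorem \cite{Lo}.

\begin{lemma}\label{sparse}
Given $C>0$, there are an integer $b$ and a finite set $Z\subset L$ with the following property. For every $\zeta\in\mu_{p^\infty}$, each algebraic integer $\alpha\in L(\zeta)$ of house at most $C$ can be written as $\sum_{i=1}^bc_i\zeta^{e_i}$ with $c_i\in Z$ and $e_i\in\Z$.
\end{lemma}

\begin{proof}
Write $L\cap\Q(\mu_{p^\infty})=\Q(\mu_{p^s})$. We may assume that $\zeta$ has order $p^r$ with $r\ge s$, since the remaining $\alpha$ lie in $L$ and are finite in number. Write $\alpha=\sum_{0\le j<p^{r-s}}\alpha_j\zeta^j$ with $\alpha_j\in L$.

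Choose a basis of $L/\Q(\mu_{p^s})$ consisting of algebraic integers. The coordinates of $\alpha$ in the trace-dual basis lie in $\Z[\zeta]$. Hence all the $\alpha_j$ lie in one lattice of $L$, independent of $\zeta$.

Averaging over the conjugates $\zeta\eta$, with $\eta\in\mu_{p^{r-s}}$, gives $\sum_j|\sigma\alpha_j|^2\le C^2$ for each embedding $\sigma:L\to\C$. So the $\alpha_j$ lie in a finite set, and boundedly many are nonzero.
\end{proof}

The next result is a version of Stubley's rigidity theorem \cite[\S4.2]{St}. We deduce it from the following theorem of Monsky \cite{Mo}; see also \cite{Se}. The zeros in $\mu_{p^\infty}^d$ of an element of $\cO[[y_1-1,\dots,y_d-1]]$ form a finite union of cosets $\xi\cdot(Y'\otimes\mu_{p^\infty})$, with each $Y'$ a direct summand of $\Z_p^d$.

\begin{proposition}\label{exp}
Let $M\supset\Lambda$ be a normal domain, finite over $\Lambda$, in which $\cO$ is integrally closed. Let $a\in M$. Suppose that for infinitely many $\zeta\in\mu_{p^\infty}$ there is a point of $M$ above $t=\zeta$ at which the value of $a$ is an algebraic integer of $L(\zeta)$ of house at most $C$. Then $a$ is an exponential sum with coefficients algebraic over $\Q$.
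\end{proposition}

\begin{proof}
By Lemma \ref{sparse}, after passing to an infinite subset, the values are $\sum_{i=1}^bc_i\zeta^{e_i(\zeta)}$ with fixed $c_i$. Let $Q(t,X)\in\Lambda[X]$ be the minimal polynomial of $a$. Then $Q(t,\sum c_iy_i)$ vanishes at the points $(\zeta,\zeta^{e_1(\zeta)},\dots,\zeta^{e_b(\zeta)})$.

Infinitely many of these points lie in one coset $\xi\cdot(Y'\otimes\mu_{p^\infty})$ of zeros. Their first coordinate has maximal order. When that order is large, this remains true after dividing by $\xi$. Therefore $Y'$ contains a vector $(1,e_1,\dots,e_b)$, and we may take $\xi=(1,\xi_1,\dots,\xi_b)$.

The series $Q(t,\sum c_i\xi_it^{e_i})$ now vanishes on $\mu_{p^\infty}$, so it is zero. The hypothesis on $M$ implies that $Q$ stays irreducible after any finite extension of $\cO$. Hence $Q$ is linear and $a=\sum c_i\xi_it^{e_i}$.
\end{proof}

\subsection{Traces with boundedly many terms}

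\begin{proposition}\label{atoms}
Let $\mathcal T:\cG\to\Lambda$ be a continuous pseudocharacter. Suppose that every $\mathcal T(\Frob_w)$ is an exponential sum with at most $B$ terms. For $\zeta\in\mu_{p^\infty}$, let $\rho_\zeta$ be the semisimple representation with trace $\mathcal T|_{t=\zeta}$. Then every $\rho_\zeta$ is potentially isomorphic to $\rho_1$.
\end{proposition}

\begin{proof}
The exponential sums with at most $B$ terms form a continuous image of $(\cO\times\Z_p)^B$, and hence a closed set. So every $\mathcal T(g)$ has at most $B$ terms.

Fix $r$, and write $\mathcal T\equiv\sum_{a\in\Z/p^r}\mathcal T_at^a$ modulo $t^{p^r}-1$. Then
\[
\mathcal T_a=p^{-r}\sum_{\zeta\in\mu_{p^r}}\zeta^{-a}\tr\rho_\zeta .
\]
Let $\mathbf G$ be the Zariski closure of the image of $\bigoplus_{\zeta\in\mu_{p^r}}\rho_\zeta$. The $\mathcal T_a$ are regular functions on $\mathbf G$, and any product of $B+1$ of them with distinct indices vanishes. The identity component $\mathbf G^\circ$ is irreducible. So at most $B$ of the $\mathcal T_a$ are nonzero on it.

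Let $\varphi$ be an irreducible representation of $\mathbf G^\circ$, and let $m(\zeta)$ be its multiplicity in $\rho_\zeta$. The Fourier coefficient $\widehat m(a)$ is the coefficient of $\tr\varphi$ in $\mathcal T_a|_{\mathbf G^\circ}$. Thus $\widehat m$ is supported on at most $B$ elements.

Since $m$ takes integer values, this support is stable under $(\Z/p^r)^\times$. It is therefore killed by $p^c$, for some $c$ depending only on $B$. It follows that $m$ is constant on $\mu_{p^{r-c}}$. So for $\zeta\in\mu_{p^{r-c}}$, the representations $\rho_\zeta$ and $\rho_1$ are isomorphic on the preimage of $\mathbf G^\circ$, which is open. As $r$ is arbitrary, this proves the proposition.
\end{proof}

\section{Construction of large Galois representations}\label{large}

\subsection{Selecting components}

Let $\Theta_1,\dots,\Theta_s$ be the $\Lambda$-algebra maps from $\T$ to an algebraic closure of $\operatorname{Frac}\Lambda$. Let $M$ be the integral closure of $\Lambda$ in the field generated by their images. Enlarging $\cO$, we may assume that it is integrally closed in $M$.

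After inverting a nonzero element of $\Lambda$, both $M$ and $\T_{\rm red}$ become finite \'etale over $\Lambda$. Discard the finitely many $\chi$ for which this element vanishes at $\zeta_\chi$. For each remaining $\chi$, choose a point $P_\chi$ of $M$ above $\zeta_\chi$. By the implicit function theorem it extends to a continuous family of points $P_{\chi,t}$ for $t$ near $\zeta_\chi$. The points of $\T$ above such a $t$ are exactly the $P_{\chi,t}\circ\Theta_i$, and these are distinct.

\begin{lemma}\label{classical}
Suppose that $P_\chi\circ\Theta_i$ is an ordinary eigensystem of weight $(k_0,\chi)$. Put $u=(1+p)^h$. There is a power $m_\chi$ of $p$ such that, for every positive multiple $m$ of $m_\chi$, the point $P_{\chi,\zeta_\chi u^m}\circ\Theta_i$ is an eigensystem of weight $k_0+hm$.
\end{lemma}

\begin{proof}
The eigensystem $\theta_m$ of Proposition \ref{approx} is a point of $\T$ above $\zeta_\chi u^m$. So it equals $P_{\chi,\zeta_\chi u^m}\circ\Theta_j$ for some $j$. As $m\to0$ it tends to $P_\chi\circ\Theta_i$. The $P_\chi\circ\Theta_j$ are distinct, so $j=i$ once $m$ is $p$-adically small.
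\end{proof}

Let $\theta$ be totally ordinary of weight $(k_0,\chi)$. By Corollary \ref{low}, its conjugates over $L(\chi)$ are the $P_\chi\circ\Theta_i$ with $i$ in some subset $J\subset\{1,\dots,s\}$. Call $J$ \emph{recurrent} if it arises in this way for infinitely many $\chi$. There are finitely many subsets $J$, and finitely many $\theta$ for each $\chi$. So all but finitely many pairs $(\theta,\chi)$ give a recurrent $J$.

Fix a recurrent $J$, and let $\mathcal C$ be the corresponding infinite set of characters. Following \cite[\S5]{St}, put
\[
a_w=\sum_{i\in J}\Theta_i(T_w)\in M .
\]
For $\chi\in\mathcal C$, the value $P_\chi(a_w)$ is a sum over a full Galois orbit, so it lies in $L(\chi)=L(\zeta_\chi)$. By Lemma \ref{bounds}, Proposition \ref{exp} applies to $\ell^{k_0+c_0}a_w$. We obtain
\begin{equation}\label{aw}
a_w(t)=\sum_{e\in\mathcal E_w}c_{w,e}\,t^e,
\end{equation}
with $\mathcal E_w\subset\Z_p$ finite and each $c_{w,e}$ a nonzero algebraic number.

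A nonzero element of $M$ vanishes at only finitely many points, and $M$ is compact. So the $P_\chi$ with $\chi\in\mathcal C$ embed $M$ as a closed subring of a product of $p$-adic fields. By Corollary \ref{low} and the density of Frobenius classes, each $i\in J$ therefore has a continuous pseudocharacter $\mathcal T_i:\cG\to M$ of dimension $n$ with $\mathcal T_i(\Frob_w)=\Theta_i(T_w)$. By \eqref{aw}, their sum $\mathcal T_J$ takes values in $\Lambda$.

\subsection{Rigidity of Frobenius traces}

The bound on $\#\mathcal E_w$ obtained so far grows with $\ell_w$. The next theorem removes this dependence.

\begin{theorem}\label{uniform}
The cardinality of $\mathcal E_w$ is bounded independently of $w$.
\end{theorem}

\begin{proof}
Call a function on $\Sigma$ a \emph{classical sum} if it is a sum of $\#J$ eigensystems of weight at least $n$. By (A), $\operatorname{Aut}(\C/L)$ preserves classical sums. Put $\gamma_e=u^e\in\Gamma$. For $e\ne e'$, the ratio $\gamma_e/\gamma_{e'}$ is not a root of unity.

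Let $\chi\in\mathcal C$, and choose $m_\chi$ in Lemma \ref{classical} to work for all $i\in J$. For every positive multiple $m$ of $m_\chi$, the function
\begin{equation}\label{vertical}
w\longmapsto a_w(\zeta_\chi u^m)=\sum_{e\in\mathcal E_w}c_{w,e}\,\zeta_\chi^e\,\gamma_e^m
\end{equation}
is a classical sum of weight $k_0+hm$. Fix one $\chi_1\in\mathcal C$, and put $m_1=m_{\chi_1}$ and $\beta_e=\gamma_e^{m_1}$.

\medskip\noindent\emph{Step 1: the $\gamma_e$ are algebraic.} The sequence $j\mapsto\sum_ec_{w,e}\zeta_{\chi_1}^e\beta_e^j$ has algebraic terms. Distinct geometric progressions are linearly independent, so $\operatorname{Aut}(\C/\Qbar)$ permutes the finitely many $\beta_e$. Hence $\beta_e$ and $\gamma_e$ are algebraic for $e\in\mathcal E_w$.

\medskip\noindent\emph{Step 2: finitely many primes suffice.} Classical sums are traces of representations of $\cG$ with finitely many possible semisimplified reductions. The universal deformation ring of each residual determinant is Noetherian \cite{Ch}. Let $\mathcal R$ be the product of these rings, over a sufficiently large coefficient ring, and let $b_w\in\mathcal R$ be the universal trace of $\Frob_w$.

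The ideal of $\mathcal R[[t-1]]$ generated by all the $b_w-a_w(t)$ is generated by those with $w$ in a finite set $\Sigma_0$. Consequently, if a classical sum agrees on $\Sigma_0$ with a specialization $w\mapsto a_w(t_0)$, then the two agree on all of $\Sigma$.

\medskip\noindent\emph{Step 3: the $\beta_e$ lie in one number field.} Let $L'$ be generated over $L$ by the $c_{w,e}$ and $\gamma_e$ with $w\in\Sigma_0$ and $e\in\mathcal E_w$. Let $\sigma\in\operatorname{Aut}(\C/L')$ act on $\mu_{p^\infty}$ by $\zeta\mapsto\zeta^\nu$. For $\chi$ and $m$ as in \eqref{vertical}, the identity
\[
\sigma\big(a_w(\zeta_\chi u^m)\big)=a_w(\zeta_\chi^\nu u^m)
\]
holds for $w\in\Sigma_0$. Its left side is a classical sum, so by Step 2 it holds for all $w$. That is,
\[
\sum_e\sigma(c_{w,e})\,\zeta_\chi^{\nu e}\,\sigma(\gamma_e)^m=\sum_ec_{w,e}\,\zeta_\chi^{\nu e}\,\gamma_e^m .
\]
Compare geometric progressions in $m$. For each $e\in\mathcal E_w$ there is an $e'\in\mathcal E_w$ with
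\[
\sigma(\gamma_e)^{m_\chi}=\gamma_{e'}^{m_\chi},\qquad\zeta_\chi^{\nu(e-e')}=c_{w,e'}/\sigma(c_{w,e}).
\]
The first equation determines $\gamma_{e'}$ up to a root of unity, so $e'$ does not depend on $\chi$. The orders of the $\zeta_\chi$ are unbounded, so the second equation forces $e'=e$. Taking $\chi=\chi_1$ gives $\sigma(\beta_e)=\beta_e$. Thus $\beta_e\in L'$ for all $w\in\Sigma$ and all $e\in\mathcal E_w$.

\medskip\noindent\emph{Step 4: counting the $\beta_e$.} Suppose that $\sum_ec_{w,e}\zeta_{\chi_1}^e\beta_e^j=O(A^j)$ for some absolute value. Then $|\beta_e|\le A$ for each $e$, because each term is a fixed linear combination of shifts of the sequence. Lemma \ref{bounds} therefore gives $|\beta_e|\le1$ at every place of $L'$ not above $\ell=\ell_w$, including the Archimedean places. At places $\lambda\mid\ell$ it gives $\ord_\lambda\beta_e\ge-hm_1\ord_\lambda\ell$.

Since $T_{\bar w}$ is adjoint to $T_w$, we have
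\[
a_{\bar w}(\zeta_\chi)=\overline{a_w(\zeta_\chi)}=\sum_e\overline{c_{w,e}}\,\zeta_\chi^{-e}\qquad(\chi\in\mathcal C).
\]
By Weierstrass preparation this is an identity in $t$. Hence $\mathcal E_{\bar w}=-\mathcal E_w$, and the same bounds hold for $\beta_e^{-1}$.

So $\beta_e$ has absolute value $1$ at all places not above $\ell$, and
\[
|\ord_\lambda\beta_e|\le hm_1\ord_\lambda\ell\qquad(\lambda\mid\ell).
\]
By Kronecker's theorem these valuations determine $\beta_e$ up to a root of unity, and hence determine $e$. Therefore $\#\mathcal E_w\le(2hm_1+1)^{[L':\Q]}$.
\end{proof}

\section{Bounded Hecke fields}\label{end}

\subsection{Totally ordinary forms}

\begin{theorem}\label{total}
Consider all pairs $(\theta,\chi)$ with $\theta$ totally ordinary of weight $(k_0,\chi)$. The $r_\theta$ fall into finitely many potential isomorphism classes. For all but finitely many pairs, $r_\theta$ is reducible or is induced from a proper open subgroup.
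\end{theorem}

\begin{proof}
It suffices to treat the pairs belonging to one recurrent $J$. By Theorem \ref{uniform}, Proposition \ref{atoms} applies to $\mathcal T_J$. Each $r_\theta$ is a summand of $\rho_{\zeta_\chi}$, and so is a summand of $\rho_1$ on some open subgroup. On a small open subgroup, the irreducible constituents of $\rho_1$ are \emph{strongly irreducible}, meaning irreducible on every open subgroup. This proves the first assertion.

Suppose now that $r_\theta$ is irreducible and not induced for infinitely many pairs. Passing to an infinite subset, we may assume that these $r_\theta$ are potentially isomorphic, and that $\theta=P_\chi\circ\Theta_i$ for one $i\in J$.

We recall the standard structure of such a representation. By Clifford theory, it is isotypic on the identity component of the Zariski closure of its image. Its space is therefore a tensor product $V_1\otimes V_2$ of projective representations of $\cG$, with $V_1$ strongly irreducible and $V_2$ of finite projective image. The representation $V_2$ is irreducible and primitive, since otherwise $r_\theta$ would be reducible or induced. By Jordan's theorem, its projective image has order bounded in terms of $n$.

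By Hermite's theorem, $\cG$ has finitely many open subgroups of each index. So there is one open subgroup $\cG'$ on which each of our $r_\theta$ is a multiple of a strongly irreducible representation. By Schur's lemma, potentially isomorphic strongly irreducible representations of $\cG'$ are twists of one another. Thus $r_\theta\otimes r_\theta^\vee|_{\cG'}$ does not depend on $\theta$.

For $g\in\cG'$, the element $\mathcal T_i(g)\mathcal T_i(g^{-1})$ of $M$ consequently takes one value at infinitely many points. So it is constant. By Lemma \ref{classical}, $\Theta_i$ specializes to eigensystems $\theta'$ of arbitrarily large weight $k$. The semisimple representations $r_{\theta'}\otimes r_{\theta'}^\vee$ are then all isomorphic on $\cG'$. But by (C), the largest Hodge--Tate weight of $r_{\theta'}\otimes r_{\theta'}^\vee$ at $\fP$ is $k-1$. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

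\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{slope}, each $\pi\in\Pi$ gives a totally ordinary pair $(\theta,\chi)$ of weight $n-1$, with $r_\pi=r_\theta$. Only finitely many $\pi$ give the same $\chi$, since $S_{n-1}(\chi)$ is finite-dimensional. Part (1) follows from Corollary \ref{low}. Parts (2) and (3) follow from Theorem \ref{total}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{family}]
As in Section \ref{large}, the component carries a pseudocharacter $\mathcal T$ interpolating the traces of the $r_\pi$. By Theorem \ref{main} and Hermite's theorem, infinitely many of these $r_\pi$ are reducible on one open subgroup $\cG'$ of index at most $n$. For any $g_1,\dots,g_{n^2}\in\cG'$, the determinant $\det(\mathcal T(g_ig_j))$ then has infinitely many zeros, and so is zero. By Burnside's theorem, the representation with trace $\mathcal T$ is reducible on $\cG'$.
\end{proof}

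\begin{proof}[Proof of Corollary \ref{picard}]
The representation $\pi_\fp$ is unitary, so its parameter is isomorphic to its conjugate dual. If the monodromy is nonzero, then $\pi_\fp$ is either $\St_3\otimes\psi_1$ or the irreducible induction of $(\St_2\otimes\psi_1)\boxtimes\psi_2$ with $\psi_1,\psi_2$ unitary.

By \eqref{neat}, the restriction $\psi_1|_{\Z_p^\times}$ extends to a finite order character of $E^1(F)\backslash E^1(\A_f)/\det K^\fp$. After twisting, we may therefore assume that $\psi_1$ is unramified. In the first case $\pi$ has Iwahori level at $\fp$, which leaves finitely many possibilities. In the second case Theorem \ref{main} applies.
\end{proof}

\subsection{Other local types}

The Steinberg hypothesis is used only in Theorem \ref{slope}. For $n\ge3$ and other local types, the slope bounds leave room for non-ordinary conjugates, and we prove finiteness only for the totally ordinary forms of Theorem \ref{total}. We also do not treat the families in several variables discussed in \cite[\S7]{St}. Our argument needs the curve through the low weight points to contain classical points of cohomological weight.

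\end{document}
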